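\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\D}{\mathsf D}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Error expansion and extrapolation of pseudostress-velocity finite element methods on random unstructured grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic law of the error of Raviart--Thomas pseudostress-velocity methods for the Oseen and stationary Navier--Stokes equations on unstructured grids produced by a local random generator. For elements of order $k$ in dimension $d\in\{2,3\}$, the error in a smooth output equals
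$C_0h^{2k}+C_1h^{2k+1}+h^{2k+d/2}G_h+O(h^{2k+2}|\log h|)$,
where $C_0,C_1$ are deterministic and $G_h$ is asymptotically Gaussian. Hence Richardson extrapolation between independent, non-nested grids converges with order $2k+d/2$, and this order is sharp. Repeated meshing gives asymptotically exact confidence intervals for the true output. The proof rests on a multiscale localization of the error that holds on every quasi-uniform grid.
\end{abstract}

\section{Introduction}

A flow computation is often run to obtain a few numbers, such as a drag force or a flow rate. Their accuracy is judged by computing on several grids and fitting the error to $Ch^p$. This is Richardson extrapolation. It underlies the grid convergence index \cite{Roache}, which is commonly read as a $95\%$ error bar. With unstructured grids, each run typically uses a newly generated mesh. The results then scatter, it is not clear that the constant $C$ exists, and the error bars rest on empirical safety factors \cite{EH,XS}.

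Let $\Omega$ be a domain of dimension $d\in\{2,3\}$. After division by the viscosity $\nu$, our model is
\begin{equation}\label{pde}
-\Delta u+(\nabla u)(b+\kappa u)+cu+\nabla p=f,\quad \dv u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega .
\end{equation}
The choice $\kappa=0$ gives the Oseen equation, and $b=0$, $c=0$, $\kappa=1/\nu$ gives the Navier--Stokes equation. Put $\A\tau=\tau-\frac1d(\Tr\tau)I$. In terms of the pseudostress $\sigma=\nabla u-pI$ of Cai et al.\ \cite{CWZ}, the pair $U=(\sigma,u)$ solves
\begin{equation}
\A\sigma=\nabla u,\qquad -\dv\sigma+N(U)=f,\qquad N(U):=(\A\sigma)(b+\kappa u)+cu .
\end{equation}

Chen and Li \cite{CL} analyzed mixed methods for this system with $\kappa=0$. They proved superconvergence of the velocity on general grids and of the pseudostress on structured planar grids, and they tested the Navier--Stokes case numerically. For a method of order $k$, duality gives order $2k$ for smooth outputs, and local averaging reaches that order on uniform grids \cite{BS}. The expansions needed to go beyond $2k$ are known on uniform or piecewise uniform grids \cite{BLR,Wang}. Pointwise extrapolation is also justified on grids that are locally scaled copies of one another \cite{ASW}. Lin and Xie \cite{LX} gave an expansion on general grids, with terms that depend on the individual triangulation. Recovery on irregular grids is studied in \cite{HSWW,BX,BL,LSZ}. Abdulle and Garegnani \cite{AG} proposed random grids as a way to quantify discretization error. They proved an $O(h)$ energy estimate and, in one dimension, reliability and efficiency of their estimators.

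In this paper the grids come from any generator that uses only local geometry and local random numbers (Definition~\ref{gen}). They need not be nested, symmetric, or close to a uniform grid. For a smooth output $J$ and a nonsingular solution of any size, we prove that
\begin{equation}\label{main}
J(U)-J(U_h)=C_0h^{2k}+C_1h^{2k+1}+h^{2k+d/2}G_h+O(h^{2k+2}|\log h|),
\end{equation}
where $C_0,C_1$ are deterministic and $G_h$ converges in law to a centered Gaussian (Theorem~\ref{random}). Extrapolation thus raises the lowest order method of \cite{CL} from order $2$ to order $3$ in the plane and $7/2$ in space. To our knowledge, neither such an expansion nor a central limit theorem for the error on random grids was known, even for Poisson's equation.

The difficulty is that $U_h$ depends on the whole grid. We show that the output error is a sum of local quantities, where those of range $mh$ have relative size $m^{-2}$ (Theorem~\ref{local}). Their fluctuations have relative size $m^{d/2-2}$, which is summable over dyadic $m$ for $d\le3$. Several ingredients are borrowed. The duality arguments follow \cite{DR,BR,CL}. Polynomial smoothing of an oscillatory error appears in \cite{BX,LSZ}, localization by iteration in \cite{KY}, and finite range decomposition by Chebyshev polynomials in \cite{Bau}. The use of correctors and the scaling $h^{d/2}$ parallel stochastic homogenization \cite{GO,AKM}.

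Our grids are quasi-uniform and our constants depend on $\nu$. In a periodic channel, the smoothness we need follows from smooth data. On a polytope it is an assumption on both the flow and the adjoint solution.

\subsection{Preliminary notation}

The domain $\Omega$ is either a bounded convex polytope or the channel $(\mathbb R/\mathbb Z)^{d-1}\times(0,1)$, whose boundary consists of two walls. We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ products on $\Omega$ and $\partial\Omega$, $\|\cdot\|_s$ for the $H^s(\Omega)$ norm, and $\|\cdot\|=\|\cdot\|_0$. The operators $\dv$ and $\curl$ act on rows, and $(v\otimes w)_{ij}=v_iw_j$.

The nominal mesh size $h$ is a negative power of $2$. The grid $\Th$ is a conforming triangulation whose simplices have diameter at most $C_{\rm mesh}h$ and inradius at least $h/C_{\rm mesh}$. Fix $k\ge1$. Let $V_h$ be the space of discontinuous vector fields of degree $k-1$. Let $\Sigma_h$ consist of the matrix fields whose rows lie in the Raviart--Thomas space with shape functions $[\mathcal P_{k-1}]^d+x\mathcal P_{k-1}$, and let $Z_h$ be its divergence-free subspace. The canonical interpolation $\Pi_h$ and the $L^2$ projection $P_h$ onto $V_h$ satisfy $\dv\Pi_h=P_h\dv$. The method seeks $U_h=(\sigma_h,u_h)\in\Sigma_h\times V_h$ with
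\begin{equation}\label{mixed}
\begin{aligned}
(\A\sigma_h,\tau)+(\dv\tau,u_h)&=\langle g,\tau n\rangle,&&\tau\in\Sigma_h,\\
-(\dv\sigma_h,v)+(N(U_h),v)&=(f,v),&&v\in V_h .
\end{aligned}
\end{equation}
Pseudostresses are determined modulo $\mathbb RI$. We normalize $\sigma$ and $\sigma_h$ to have zero mean trace.

The derivative of $N$ at $U$ is
\[
N'(\tau,v)=(\A\tau)\beta+Qv,\qquad \beta=b+\kappa u,\quad Q=cI+\kappa\nabla u .
\]
We assume that $b,c,\sigma,u$ are smooth on $\overline\Omega$. We also assume that $U$ is \emph{nonsingular}: the linearization of \eqref{pde} with zero data has only the zero velocity solution. A \emph{smooth output} is a functional
\begin{equation}\label{J}
J(\tau,v)=(\A\tau,\tilde\sigma)+(\dv\tilde\sigma,v)+(\dv\tau,z)-(N'(\tau,v),z)
\end{equation}
with $(\tilde\sigma,z)$ smooth on $\overline\Omega$. Equivalently, $J(\tau,v)=(\tau,\psi)+(v,\tilde f)+\langle\tau n,\tilde g\rangle$, where the adjoint problem
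\[
\A\tilde\sigma-\nabla z-\A(z\otimes\beta)=\psi,\qquad \dv\tilde\sigma-Q^\top z=\tilde f,\qquad z|_{\partial\Omega}=\tilde g
\]
has a smooth solution. In the channel this holds for all smooth $\psi,\tilde f,\tilde g$ with $J(I,0)=0$, by the Fredholm alternative and elliptic regularity. We extend all these fields smoothly beyond $\Omega$ and set
\[
\zeta=\sigma-\Pi_h\sigma,\quad \rho=u-P_hu,\quad \tilde\zeta=\tilde\sigma-\Pi_h\tilde\sigma,\quad \tilde\rho=z-P_hz .
\]

Section~\ref{s2} proves a supercloseness estimate and Section~\ref{s3} localizes the error. Both are deterministic. Section~\ref{s4} proves \eqref{main}, Section~\ref{s5} treats postprocessing, and Section~\ref{s6} shows sharpness. Constants in $\lesssim$ and $O(\cdot)$ never depend on $h$, on the scale $m$ introduced below, or on the particular grid. We always take $h$ sufficiently small.

\section{A priori error estimates}\label{s2}

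We first recall some standard tools. The inequality of \cite{ADG} and its immediate consequence read
\begin{equation}\label{dev}
\begin{aligned}
\|\tau\|&\lesssim\|\A\tau\|+\|\dv\tau\|_{-1}&&\text{if }\textstyle\int_\Omega\Tr\tau=0,\\
\|\tau\|&\lesssim\|\A\tau\|+\|\tau\|_{-1}&&\text{if }\dv\tau=0 .
\end{aligned}
\end{equation}
For $v\in V_h$ let $\|v\|_{1,h}^2=\sum_K\|\nabla v\|_{L^2(K)}^2+h^{-1}\sum_F\|[\![v]\!]\|_{L^2(F)}^2$, where boundary faces are included. Denote the dual norm by $\|\cdot\|_{-1,h}$. Then \cite{DE,LS}
\begin{equation}\label{infsup}
\|v\|_{L^6}\lesssim\|v\|_{1,h}\lesssim\sup_{\tau\in\Sigma_h}\frac{(\dv\tau,v)}{\|\tau\|}.
\end{equation}
Nodal averaging gives $v^c\in H^1_0$, supported within $O(h)$ of the support of $v$, with $\|v^c\|\lesssim\|v\|$ and $\|\nabla v^c\|+h^{-1}\|v-v^c\|\lesssim\|v\|_{1,h}$. For a smooth field $\gamma$, let $t(e,v)$ denote either $(\A e,v\otimes\gamma)$ or $(\A e,\gamma\otimes v)$. Splitting $v=v^c+(v-v^c)$ gives the second of the bounds
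\begin{subequations}\label{t}
\begin{align}
|t(e,v)|&\le\|\A e\|\,\|v\|\,\|\gamma\|_{L^\infty},\label{t1}\\
|t(e,v)|&\lesssim(\|e\|_{-1}+h\|\A e\|)\big(\|\gamma\|_{L^\infty}\|v\|_{1,h}+\|\nabla\gamma\|_{L^\infty}\|v\|\big).\label{t2}
\end{align}
\end{subequations}
The norms of $\gamma$ are needed only near the support of $v$.

Interpolation errors oscillate. We measure this property for a matrix field $\eta$ by
\[
[\eta]:=\|\eta\|+h^{-1}\sup_{\theta\in H^1(\Omega)}\frac{(\eta,\theta)}{\|\theta\|_1}.
\]
For a ball $B$ of radius $H$, put $|v|_{i,B}=\|\nabla^iv\|_{L^\infty}+H\|\nabla^{i+1}v\|_{L^\infty}$, with norms taken over the simplices that meet $4B$.

\begin{lemma}\label{osc}
Let $v,\gamma$ be smooth, and let $\eta$ be one of
\[
v-\Pi_hv,\qquad (v-P_hv)\otimes\gamma,\qquad P_h\gamma\otimes(v-P_hv),
\]
with $\gamma=1$ in the first case. Then $[\eta]\lesssim h^k$. Moreover, there is $H_0=H_0(\Omega)>0$ such that for every ball $B$ with center in $\overline\Omega$ and radius $H\in[h,H_0]$, some field $\eta^B$ satisfies
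\[
\eta^B=\eta\ \text{ on }B\cap\Omega,\qquad [\eta^B]\lesssim h^kH^{d/2}|v|_{k,B}|\gamma|_{0,B}.
\]
The last constant does not depend on $v$ or $\gamma$.
\end{lemma}

The proof is given in the appendix. For $\eta\in L^2$, define the corrector $\xi(\eta)\in Z_h$, the velocity $w(\eta)\in V_h$, and $e(\eta)=\eta+\xi(\eta)$ by
\begin{equation}\label{corr}
(\A e(\eta),\tau)+(\dv\tau,w(\eta))=0,\qquad\tau\in\Sigma_h .
\end{equation}
Testing with $Z_h$ determines $\xi$ modulo $\mathbb RI$, by \eqref{dev}. Then $w$ is determined because $\dv\Sigma_h=V_h$. Orthogonality and \eqref{infsup} give
\begin{equation}\label{energy}
\|\A e(\eta)\|+\|\A\xi(\eta)\|+\|w(\eta)\|_{1,h}\lesssim\|\eta\| .
\end{equation}
Let $\Phi_h$ be the space of potentials, so that $\curl\Phi_h\subset Z_h$. Its rows are Lagrange elements of degree $k$ if $d=2$, and first kind N\'ed\'elec elements of order $k$ if $d=3$.

\begin{lemma}\label{dual}
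The multiple of $I$ in $\xi(\eta)$ can be fixed so that $\xi(\eta)=\curl\phi+\xi_0$, where $\phi\in\Phi_h$, $\xi_0$ is a constant matrix, and
\[
\|\phi\|+|\xi_0|+\|w(\eta)\|+\|e(\eta)\|_{-1}\lesssim h[\eta].
\]
\end{lemma}

\begin{proof}
Let $W$ be the space of $H^1_0$ matrix fields on a polytope, and of $H^1$ matrix fields in the channel. For $\theta\in W$ with $\int\Tr\theta=0$ and $q\in L^2$, solve
\[
\A\sigma'-\nabla z'=\theta,\qquad\dv\sigma'=q,\qquad z'\in H_0^1 .
\]
This is a Stokes problem with load $\dv\theta-q$ and $\dv z'=-\Tr\theta$. Its solution satisfies $\|\sigma'\|_1\lesssim\|\theta\|_1+\|q\|$. In the channel this is classical. On a polytope, Bogovskii's operator maps $\Tr\theta\in H_0^1$ boundedly into $H^2_0$ \cite{CM}. This reduces the claim to the $H^2\times H^1$ regularity of divergence-free Stokes flow in convex polytopes \cite{KO,Dauge}.

Since $(\xi,\nabla z')=0$, equation \eqref{corr} with $\tau=\Pi_h\sigma'$ yields
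\[
(\xi,\theta)+(w,q)=(\A\xi,\sigma')-(\A e,\Pi_h\sigma')=(\A e,\sigma'-\Pi_h\sigma')-(\eta,\A\sigma')\lesssim h[\eta]\|\sigma'\|_1 .
\]
Fix $\vartheta\in C_c^\infty(\Omega)$ with integral one, and normalize $(\xi,\vartheta I)=0$. Subtracting a multiple of $\vartheta I$ from a general $\theta\in W$, we obtain $\|\xi\|_{W'}+\|w\|\lesssim h[\eta]$. This bounds $\|e\|_{-1}$, and \eqref{dev} gives $\|\xi\|\lesssim[\eta]$.

Next, $\xi=\curl\phi^c+\xi_0$ with $\|\phi^c\|+|\xi_0|\lesssim\|\xi\|_{W'}$ and $\|\phi^c\|_1\lesssim\|\xi\|$. On a polytope take $\xi_0=0$ and use the regularized Poincar\'e operator, which is bounded from $H^s$ to $H^{s+1}$ for all real $s$ \cite{CM}. In the channel, reflect normal components evenly and tangential components oddly, and use Fourier series on the resulting torus.

If $d=2$, then $\phi^c\in\Phi_h$ already. If $d=3$, then $\curl\phi^c\in\Sigma_h$. Hence the N\'ed\'elec interpolant $\phi$ of $\phi^c$ exists, has the same curl, and satisfies $\|\phi-\phi^c\|\lesssim h\|\phi^c\|_1$ \cite[Theorem 5.41]{Monk}.
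\end{proof}

On an arbitrary grid, the discrete solution is superclose to the corrected interpolant.

\begin{theorem}\label{close}
Problem \eqref{mixed} has a locally unique solution near $U$, and
\[
\sigma-\sigma_h=e(\zeta)-\delta_\sigma\ \ (\mathrm{mod}\ \mathbb RI),\qquad P_hu-u_h=w(\zeta)-\delta_u,\qquad
\|\delta_\sigma\|+\|\delta_u\|_{1,h}\lesssim h^{k+1}.
\]
\end{theorem}

\begin{proof}
Let $X_h$ consist of the pairs $\delta=(\delta_\sigma,\delta_u)$ with $\int\Tr\delta_\sigma=0$ that satisfy the first equation of \eqref{mixed} with $g=0$. Then $\|\delta\|_X=\|\A\delta_\sigma\|$ is a norm, $\|\delta_u\|_{1,h}\lesssim\|\delta\|_X$, and $\dim X_h=\dim V_h$.

For $q\in L^2$ let $Sq$ be the exact Stokes pair with load $q$ and zero boundary data, and let $S_hq\in X_h$ be the discrete one. Testing gives $\|S_hq\|_X\lesssim\|q\|_{-1,h}$. Stokes regularity and \eqref{energy} give $\|N'(S-S_h)q\|\lesssim h\|q\|$. The operator $N'S$ is compact on $L^2$, and $1+N'S$ is injective by nonsingularity. So $1+N'S_h$ has a uniformly bounded inverse. The pair
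\[
\delta=S_h\big(q-(1+N'S_h)^{-1}N'S_hq\big)
\]
therefore satisfies
\begin{equation}\label{lin}
-\dv\delta_\sigma+P_hN'\delta=P_hq,\qquad\|\delta\|_X\lesssim\|q\|_{-1,h}.
\end{equation}
By a dimension count it is the only solution in $X_h$.

Write $e=e(\zeta)$, $w=w(\zeta)$ and $U_h=(\Pi_h\sigma-\xi(\zeta),P_hu-w)+\delta$. Then \eqref{mixed} says that $\delta\in X_h$ solves the equation in \eqref{lin} with
\[
q=q(\delta):=N'(e,\rho+w)-\kappa\,\A(e-\delta_\sigma)\,(\rho+w-\delta_u).
\]
We have $\|N'(e,\rho+w)\|_{-1,h}\lesssim h^{k+1}$. Indeed, \eqref{t2} and Lemma~\ref{dual} handle $e$ and $w$, and $(Q\rho,v)=((Q-\bar Q)\rho,v)$ for $v\in V_h$, where $\bar Q$ is the elementwise mean. By H\"older's inequality and \eqref{infsup},
\[
\|q(\delta)\|_{-1,h}\lesssim h^{k+1}+(h^k+\|\delta\|_X)^2 .
\]
Likewise, $q$ has Lipschitz constant $O(h^k+\varepsilon)$ on the ball $\|\delta\|_X\le\varepsilon$. For a small fixed $\varepsilon$, the contraction principle gives a unique solution in that ball, and it satisfies $\|\delta\|_X\lesssim h^{k+1}$. Finally $\|\dv\delta_\sigma\|_{-1}\lesssim\|\dv\delta_\sigma\|_{-1,h}\lesssim h^{k+1}$ by \eqref{lin}, so \eqref{dev} bounds $\|\delta_\sigma\|$.
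\end{proof}

\section{Localization of the error}\label{s3}

We first approximate the corrector by fields that depend only on nearby simplices. Use the usual local bases of $\Sigma_h$ and $\Phi_h\times V_h$, with the vertices of each simplex ordered lexicographically and each basis function normalized in $L^2$. This choice commutes with translations and dilations. We identify $y=(\phi,v)$ with its coefficient vector, whose Euclidean norm $|y|$ is equivalent to $\|\phi\|+\|v\|$. With $\{\tau_i\}$ the basis of $\Sigma_h$, define
\[
(\D y)_i=(\A\curl\phi,\tau_i)+(\dv\tau_i,v),\qquad \ell_i=-(\A\eta,\tau_i).
\]
The matrix $\D$ couples only neighboring basis functions, and its entries are $O(h^{-1})$. Test with $\curl\phi$ minus the multiple of $I$ that removes its mean trace. Then \eqref{dev}, followed by \eqref{infsup}, gives
\begin{equation}\label{Dy}
\|\A\curl\phi\|+\|v\|_{1,h}\lesssim|\D y| .
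\end{equation}

Choose $\mu=c_0h$, with $c_0$ depending only on $k$ and $C_{\rm mesh}$, so that $\T=\mu^2\D^\top\D$ has spectrum in $[0,1]$. Let $q_m$ be the Fej\'er polynomial of degree $m-1$:
\[
q_m(\sin^2\theta)=\Big(\frac{\sin m\theta}{m\sin\theta}\Big)^2,\qquad r_m(s)=\frac{1-q_m(s)}{s}.
\]
It is a convex combination of the functions $\cos2l\theta$ with $|l|<m$. So on $[0,1]$ we have $0\le q_m\le1$ and $1-q_m\le2m^2s$. Also $sq_m\le m^{-2}$. Therefore
\begin{equation}\label{fejer}
\sqrt s\,q_m(s)\le m^{-1},\qquad\sqrt s\,r_m(s)\le\sqrt2\,m,\qquad s\,r_m(s)\le1 .
\end{equation}
Define
\[
y^m(\eta)=(\phi^m,w^m):=\mu^2r_m(\T)\D^\top\ell,\qquad e^m(\eta):=\eta+\curl\phi^m .
\]
Note that $y^1=0$. Since $r_m$ is a polynomial, the values of $e^m$ and $w^m$ at a point depend only on $\eta$ and the grid within distance $O(mh)$.

\begin{lemma}\label{approx}
For $1\le m\le h^{-1}$,
\begin{gather*}
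|y^m|+\|e^m\|_{-1}+h\|\A e^m\|\lesssim h[\eta],\\
|\D y^m-\ell|+\|\A(e-e^m)\|+\|w-w^m\|_{1,h}\lesssim m^{-1}[\eta].
\end{gather*}
\end{lemma}

\begin{proof}
Take $y=(\phi,w)$ from Lemma~\ref{dual}. By \eqref{corr}, $\ell=\D y+\ell^0$ with $\ell^0_i=(\A\xi_0,\tau_i)$, and $|y|+|\ell^0|\lesssim h[\eta]$. Hence
\[
y^m-y=-q_m(\T)y+\mu^2r_m(\T)\D^\top\ell^0 .
\]
The singular value decomposition of $\mu\D$ and \eqref{fejer} give
\[
|y^m-y|\le|y|+\sqrt2\,m\mu|\ell^0|\lesssim h[\eta],\qquad
|\D(y^m-y)|\le\frac{|y|}{m\mu}+|\ell^0|\lesssim\frac{[\eta]}m .
\]
The claims now follow from \eqref{Dy}, \eqref{energy} and $\|\curl\phi^m\|_{-1}\lesssim\|\phi^m\|$.
\end{proof}

Next we express the output error through correctors. From now on let
\begin{align*}
\eta&:=\tilde\zeta-\tilde\rho\otimes\beta-\kappa P_hz\otimes\rho,\\
L&:=((1-P_h)\dv\tilde\sigma,\rho)+((1-P_h)\dv\sigma,\tilde\rho)-(Q\rho,\tilde\rho).
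\end{align*}
Lemma~\ref{osc} applies to each summand of $\eta$, so $[\eta]\lesssim h^k$.

\begin{lemma}\label{rep}
It holds that
\[
J(U-U_h)=(\A e(\zeta),e(\eta))-\big(\A e(\zeta),\,w(\eta)\otimes\beta+\kappa z\otimes w(\zeta)\big)+L+O(h^{2k+2}).
\]
\end{lemma}

\begin{proof}
Write $U-U_h=(e_\sigma,e_u)$ with $e_u=\rho+w_h$, and put $\tilde w=w(\eta)$. Theorem~\ref{close} and Lemma~\ref{dual} give
\[
\|\A e_\sigma\|+\|w_h\|_{1,h}\lesssim h^k,\qquad\|w_h\|+\|\tilde w\|\lesssim h^{k+1}.
\]
Also $\|\rho\|_{L^\infty}+\|\tilde\rho\|_{L^\infty}\lesssim h^k$. The error equations are
\begin{equation}\label{err}
\begin{gathered}
(\A e_\sigma,\tau)+(\dv\tau,w_h)=0\quad(\tau\in\Sigma_h),\\
P_h\dv e_\sigma=P_h\mathcal R,\qquad\mathcal R:=N'(e_\sigma,e_u)-\kappa(\A e_\sigma)e_u .
\end{gathered}
\end{equation}
Testing them with $\Pi_h\tilde\sigma$ and $P_hz$, and subtracting from \eqref{J}, gives the exact identity
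\begin{equation}\label{exact}
J(U-U_h)=(\A e_\sigma,\eta)+L-(Qw_h,\tilde\rho)-\kappa(\A e_\sigma,P_hz\otimes w_h).
\end{equation}

Let $\doteq$ denote equality up to $O(h^{2k+2})$, and note that $3k+1\ge2k+2$. Replacing $Q$ by $Q-\bar Q$ shows that $(Qw_h,\tilde\rho)\doteq0$. In the last term of \eqref{exact} we replace, in turn, $P_hz$ by $z$, then $e_\sigma$ by $e(\zeta)$, and then $w_h$ by $w(\zeta)$. Each step costs $O(h^{2k+2})$; the last one uses \eqref{t2}.

By \eqref{err}, $(\A e_\sigma,\xi(\eta))=0$ and $\dv\delta_\sigma=-P_h\mathcal R$. Using \eqref{corr} with $\tau=\delta_\sigma$, we get
\[
(\A e_\sigma,\eta)=(\A e(\zeta),e(\eta))-(\A\delta_\sigma,e(\eta))=(\A e(\zeta),e(\eta))-(\mathcal R,\tilde w).
\]
As before, the terms $(Q\rho,\tilde w)$, $(Qw_h,\tilde w)$, $((\A e_\sigma)\rho,\tilde w)$ and $((\A\delta_\sigma)\beta,\tilde w)$ are $O(h^{2k+2})$. Thus
\[
(\mathcal R,\tilde w)\doteq(\A e(\zeta),\tilde w\otimes\beta)-\kappa((\A e_\sigma)w_h,\tilde w).
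\]

It remains to bound the last product. Take $m\approx h^{-1/2}$. On any simplex, $w^m(\eta)=w^m(\eta^B)$ for a ball $B$ of radius $O(mh)$. An inverse estimate and Lemmas~\ref{osc} and~\ref{approx} give $\|w^m\|_{L^\infty}\lesssim h^{k+1}m^{d/2}$. Moreover $\|\tilde w-w^m\|_{L^6}\lesssim h^k/m$ and $\|w_h\|_{L^3}\le\|w_h\|^{1/2}\|w_h\|_{L^6}^{1/2}\lesssim h^{k+1/2}$. Hence
\[
|((\A e_\sigma)w_h,\tilde w)|\lesssim h^{3k+2}m^{3/2}+h^{3k+1/2}m^{-1}\lesssim h^{3k+1}.\qedhere
\]
\end{proof}

For $m=1,2,4,\dots$ put $H=mh$. Let $\chi_j$ be the multilinear hat functions of the Cartesian grid with nodes $x_j=Hj$, $j\in\mathbb Z^d$. Sums over $j$ run over the $O(H^{-d})$ hat functions whose support meets $\Omega$. The following theorem is our main deterministic result.

\begin{theorem}\label{local}
There are a power of two $M\approx h^{-1}$, a constant $C_*$, and numbers $Y_{m,j}$ such that
\begin{gather}
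J(U-U_h)=\sum_{m=1,2,4,\dots,M}\ \sum_jY_{m,j}+O(h^{2k+2}),\label{sum}\\
Y_{m,j}=h^{2k}m^{-2}H^d\big(\alpha_{m,j}+H\alpha'_{m,j}+O(H^2)\big).\label{taylor}
\end{gather}
Each $Y_{m,j}$ depends on the grid only through the patch of simplices meeting $B(x_j,C_*H)$. The numbers $\alpha_{m,j},\alpha'_{m,j}$ are polynomials of degree at most four in the derivatives of order at most $k+2$ of $\sigma,u,\tilde\sigma,z,\beta,Q$ at $x_j$. Their coefficients are uniformly bounded. They depend only on $m$ and on the image of the patch under $x\mapsto(x-x_j)/h$.
\end{theorem}

\begin{proof}
\emph{Step 1: telescoping.} Let $F^m$ be the expression in Lemma~\ref{rep}, without the remainder, with $e,w$ replaced by $e^m,w^m$. Since $e^m-e\in Z_h$, orthogonality gives
\[
(\A e^m(\zeta),e^m(\eta))-(\A e(\zeta),e(\eta))=\big(\A(e^m-e)(\zeta),(e^m-e)(\eta)\big)=O(h^{2k}m^{-2}).
\]
The remaining differences have the form $t(e^m-e,w)+t(e^m,w^m-w)$. They are $O(h^{2k+1}m^{-1})$ by \eqref{t} and Lemma~\ref{approx}. Choose $M$ so that $Mh$ is a small fixed number, small enough that all balls below have radius at most $H_0$. Then
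\[
J(U-U_h)=F^1+\sum_{m=2,4,\dots,M}(F^m-F^{m/2})+O(h^{2k+2}).
\]

\emph{Step 2: partition.} We have $F^1=(\A\zeta,\eta)+L$. Define $Y_{1,j}$ by inserting $\chi_j$ into these integrals.

For $m\ge2$, expand $F^m-F^{m/2}$ by changing one factor at a time. Each resulting term is linear in an increment $y=y^m(\eta_1)-y^{m/2}(\eta_1)$, where $\eta_1$ is $\zeta$ or a summand of $\eta$. Multiply each coefficient of $y$ by the value of $\chi_j$ at the barycenter of the subsimplex that carries it, and call the result $y_j=(\phi_j,v_j)$. Then $y=\sum_jy_j$. Let $Y_{m,j}$ collect the terms with index $j$. Up to constant factors, they have the forms
\begin{equation}\label{types}
(\A\curl\phi_j,e^{m'}(\eta_2)),\qquad t(\curl\phi_j,w^{m'}(\eta_2)),\qquad t(e^{m'}(\eta_2),v_j).
\end{equation}
Here $m'\in\{m/2,m\}$, and $\eta_2$ is again $\zeta$ or a summand of $\eta$. This proves \eqref{sum} and the stated locality.

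\emph{Step 3: local bounds.} By locality, the terms \eqref{types} are unchanged if $\eta_i$ is replaced by $\eta_i^B$ for a suitable ball $B$ of radius $O(H)$. Make this replacement. The commutator of $\D$ with multiplication by $\chi_j$ is sparse and has entries $O(H^{-1})$. So \eqref{Dy} and Lemma~\ref{approx} give
\[
\|\A\curl\phi_j\|+\|v_j\|_{1,h}+H^{-1}\|v_j\|\lesssim|\D y|+H^{-1}|y|\lesssim m^{-1}[\eta_1^B].
\]
In the first term of \eqref{types} we may subtract $e(\eta_2^B)$ from $e^{m'}(\eta_2^B)$, because $\curl\phi_j\in Z_h$. That term is therefore $O(m^{-2}[\eta_1^B][\eta_2^B])$. By \eqref{t1} and \eqref{t2}, respectively, the other two are $O(hm^{-1}|\gamma|_{0,B}[\eta_1^B][\eta_2^B])$.

Each term $Y$ of $Y_{m,j}$, including the case $m=1$, is multilinear in two fields $g_1,g_2$ and at most two coefficient fields $\gamma_i$. The fields $g_i$ enter only through $1-\Pi_h$ or $1-P_h$. Since $hm^{-1}=Hm^{-2}$, Lemma~\ref{osc} shows that
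\begin{equation}\label{multi}
|Y|\lesssim h^{2k}m^{-2}H^{d+\epsilon}\,|g_1|_{k,B}\,|g_2|_{k,B}\prod_i|\gamma_i|_{0,B},
\end{equation}
where $\epsilon=1$ for the terms containing $t$ and $\epsilon=0$ otherwise. This holds for arbitrary smooth arguments.

\emph{Step 4: Taylor expansion.} Modulo $\mathcal P_{k-1}$, which does not contribute, split $g_i$ into its Taylor terms of degrees $k$ and $k+1$ at $x_j$ and a remainder. Split $\gamma_i$ into its terms of degrees $0$ and $1$ and a remainder. In both cases the three parts contribute factors $O(1)$, $O(H)$ and $O(H^2)$ to \eqref{multi}.

Multiply out, and count $\epsilon$ as part of the order in $H$. Products of order at least two form the remainder in \eqref{taylor}. A product of order $l\in\{0,1\}$ involves only homogeneous polynomials. Under the dilation $x=x_j+h\hat x$, the field $e^m$ scales like its datum, while $\phi^m$ and $w^m$ gain a factor $h$. So this product equals $h^{2k+d+l}$ times a multilinear form in the Taylor coefficients, and the form depends only on $m$ and the rescaled patch. Division by $h^{2k}m^{-2}H^{d+l}$ removes $h$. Applying \eqref{multi} to monomials bounds the resulting coefficients.
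\end{proof}

\section{Error expansion on random grids}\label{s4}

Let $(\omega_i)_{i\in\mathbb Z^d}$ be independent and identically distributed. In the channel, indices are taken modulo the period $h^{-1}$ in the periodic directions.

\begin{definition}\label{gen}
The grids $\Th$ come from a \emph{local random generator} if every realization satisfies the mesh conditions of Section~1.1 and the following holds for some $R_0$. The simplices of $h^{-1}\Th-i$ that meet $[0,1]^d$ are produced from $(\omega_{i+l})_{|l|\le R_0}$ and the set $(h^{-1}\Omega-i)\cap B(0,R_0)$ by one measurable rule, independent of $h$ and $i$.
\end{definition}

For instance, take the Kuhn triangulation of a box or the channel. Displace its nodes independently by up to a small fixed multiple of $h$, keeping boundary nodes on their faces. In the plane one may also choose the diagonals at random. One may then apply a fixed number of parallel sweeps of local smoothing, flipping or point insertion, rejecting steps that violate the shape bound. Such grids in general stay a fixed relative distance away from the parallelogram structure used in \cite{CL,BL}.

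\begin{theorem}\label{random}
Let $\Th$ come from a local random generator. Let $\Omega$ be the channel or a convex polytope with vertices in $\mathbb Z^d$. For every smooth output $J$ there are deterministic numbers $C_0,C_1$ and $s\ge0$ such that \eqref{main} holds for every realization, where
\[
\E G_h=0,\qquad\mathbb P(|G_h|>a)\le2e^{-c_Ja^2},\qquad G_h\to\mathcal N(0,s^2)\ \text{ in law as }h\to0 .
\]
The constant $c_J>0$ does not depend on $h$. On an arbitrary convex polytope the same holds with $C_1h^{2k+1}$ replaced by a deterministic term of size $O(h^{2k+1})$.
\end{theorem}

\begin{proof}
Put $G_h=h^{-2k-d/2}\sum_{m,j}(Y_{m,j}-\E Y_{m,j})$.

\emph{Step 1: the mean.} Fix $m$. For a large fixed $C$, call $(H^{-1}\Omega-j)\cap B(0,C)$ the \emph{type} of $j$. By Definition~\ref{gen}, the law of the rescaled patch at $x_j$ depends only on $m$ and the type. For the interior type, Theorem~\ref{local} gives
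\[
\E\alpha_{m,j}=a_m(x_j),\qquad\E\alpha'_{m,j}=a'_m(x_j).
\]
Here $a_m,a'_m$ do not depend on $h$, and their $C^2$ norms are bounded uniformly in $m$. Only $O(H^{1-d})$ nodes are not interior. Hence
\begin{align*}
H^d\sum_j\E\alpha'_{m,j}&=\int_\Omega a'_m+O(H),\\
H^d\sum_j\E\alpha_{m,j}&=\int_\Omega\sum_ja_m(x_j)\chi_j+H^d\sum_{j\text{ not interior}}\Big(\E\alpha_{m,j}-a_m(x_j)H^{-d}\!\int_\Omega\chi_j\Big).
\end{align*}
By the error bound for multilinear interpolation, the first term on the last line is $A_m+O(H^2)$, where $A_m=\int_\Omega a_m$. The second term is $O(H)$.

In the channel, or when the vertices are integral, we can expand this second term. The $O(H^{2-d})$ nodes whose type involves two or more facets contribute $O(H^2)$. Every other boundary node sees a single facet $\Gamma$. Let $n_\Gamma$ be the primitive integer normal of $\Gamma$. Since $H^{-1}$ is an integer, the type is determined by $\Gamma$ and the bounded integer $n_\Gamma\cdot(x_j-x)/H$, where $x\in\Gamma$.

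For each of these finitely many types, the summand is the value at $x_j$ of a function that is independent of $h$ and bounded in $C^1$ uniformly in $m$. The nodes of that type lie on a translate of the lattice $H(\mathbb Z^d\cap n_\Gamma^\perp)$ at distance $O(H)$ from $\Gamma$. Up to $O(H^{2-d})$ exceptions, they are the points of this lattice that project into $\Gamma$. So each type contributes $H$ times a Riemann sum over $\Gamma$, and the Riemann sum has error $O(H)$. Altogether,
\[
\E\sum_jY_{m,j}=h^{2k}m^{-2}\big(A_m+HB_m+O(H^2)\big),
\]
where $A_m,B_m$ are bounded and independent of $h$. Define, with sums over all powers of two,
\[
C_0=\sum_mm^{-2}A_m,\qquad C_1=\sum_mm^{-1}B_m .
\]
Each of the $O(|\log h|)$ levels leaves a remainder $O(h^{2k+2})$, and so do the tails $m>M$. With \eqref{sum} this proves \eqref{main}. On an arbitrary polytope, the cruder expansion $A_m+O(H)$ sums to $C_0h^{2k}+O(h^{2k+1})$.

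\emph{Step 2: concentration.} The variable $Y_{m,j}$ depends only on the $\omega_i$ with $|i-mj|\lesssim m$. For fixed $m$, the indices $j$ therefore split into a bounded number of classes of independent variables. Each class has $O(H^{-d})$ members, each of size $O(h^{2k}m^{-2}H^d)$. By Hoeffding's inequality, the sub-Gaussian norm satisfies
\begin{equation}\label{subg}
\Big\|\sum_j(Y_{m,j}-\E Y_{m,j})\Big\|_{\psi_2}\lesssim h^{2k}m^{-2}H^{d/2}=h^{2k+d/2}\,m^{d/2-2}.
\end{equation}
Since $d\le3$, summing over $m$ gives $\|G_h\|_{\psi_2}\lesssim1$. This is the tail bound.

\emph{Step 3: the Gaussian limit.} Fix a power of two $m_0$, and let $G_h^{m_0}$ be the part of $G_h$ with $m\le m_0$. Group its terms according to the Cartesian cube of side $m_0h$ that contains $x_j$. Then $G^{m_0}_h=h^{d/2}\sum_iX_i$. The $X_i$ are centered and bounded, and their dependency graph has bounded degree, with bounds depending on $m_0$.

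Consider cubes away from the boundary. By \eqref{taylor}, $X_i$ is, up to $O(h)$, a polynomial in the derivatives of the data at the corner of its cube. For neighboring cubes, the joint law of the coefficients is translation invariant and independent of $h$. Hence $\sum_{i'}\operatorname{Cov}(X_i,X_{i'})$ is a fixed continuous function of the position of cube $i$, up to $O(h)$. The boundary cubes form a fraction $O(h)$ of all cubes. So $\operatorname{Var}G_h^{m_0}$ is a Riemann sum up to $O(h)$, and it converges to some $s_{m_0}^2$.

We use the central limit theorem for dependency graphs \cite[Theorem 2]{Janson}: a standardized sum of $n$ uniformly bounded variables is asymptotically normal if the dependency degree is bounded and the variance is comparable to $n$. It gives $G_h^{m_0}\to\mathcal N(0,s_{m_0}^2)$; the case $s_{m_0}=0$ is trivial. By \eqref{subg}, $\E|G_h-G_h^{m_0}|^2\lesssim m_0^{-1}$ uniformly in $h$. Thus $s_{m_0}$ is a Cauchy sequence with a limit $s$, and $G_h\to\mathcal N(0,s^2)$.
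\end{proof}

\section{Postprocessing}\label{s5}

In this section $\Omega$ is the channel or a convex polytope with integer vertices, and the grids come from a local random generator. Define weights by
\[
\Lambda(x)=\lambda_0+\lambda_1x+\lambda_2x^2=\frac{(x-4^k)(x-2\cdot4^k)}{(1-4^k)(1-2\cdot4^k)} .
\]
Solve \eqref{mixed} on three independently generated grids and set
\[
\widehat J_h=\lambda_0J(U_h)+\lambda_1J(U_{2h})+\lambda_2J(U_{4h}).
\]
For $k=1$ the weights are $(32,-12,1)/21$. They do not depend on the generator.

\begin{corollary}\label{rich}
We have $(\E|J(U)-\widehat J_h|^2)^{1/2}\lesssim h^{2k+d/2}$, and
\[
h^{-2k-d/2}\big(J(U)-\widehat J_h\big)\to\mathcal N\Big(0,\ s^2\sum_{i=0}^2\lambda_i^2\,2^{(4k+d)i}\Big)\quad\text{in law}.
\]
If $s>0$, the following also hold.
\begin{enumerate}
\item[(i)] No affine combination with deterministic weights of a fixed number of outputs, computed on independent grids of sizes comparable to $h$, has root mean square error $o(h^{2k+d/2})$.
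\item[(ii)] Fix $n\ge2$ and $\varepsilon\in(0,1)$. Let $\bar J$ and $\bar s$ be the sample mean and sample standard deviation of $n$ independent copies of $\widehat J_h$. Let $t_*$ be the $1-\varepsilon/2$ quantile of Student's law with $n-1$ degrees of freedom. Then
\[
\lim_{h\to0}\mathbb P\big(|J(U)-\bar J|\le t_*\bar s/\sqrt n\big)=1-\varepsilon .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\Lambda(1)=1$ and $\Lambda(2^{2k})=\Lambda(2^{2k+1})=0$, the terms $C_0,C_1$ in \eqref{main} cancel. The remainder is $o(h^{2k+d/2})$, and the three variables $G_h,G_{2h},G_{4h}$ are independent. This gives the first two claims.

The tail bound implies $\operatorname{Var}G_h\to s^2$, so $\operatorname{Var}J(U_h)=h^{4k+d}(s^2+o(1))$. Variances of independent outputs add, which proves (i). For (ii), the rescaled errors of the $n$ copies converge jointly to independent centered Gaussians with the same positive variance. The continuous mapping theorem applies to Student's statistic.
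\end{proof}

The same order is available, up to an arbitrarily small loss, for the pseudostress and velocity fields.

\begin{corollary}
Let $\Omega$ be the channel, and let $\pi_n$ be the $L^2$ projection onto Fourier--Legendre polynomials of degree at most $n$. For each $\varepsilon>0$ there is $\varepsilon'>0$ such that, with $n=\lceil h^{-\varepsilon'}\rceil$,
\[
\big(\E\|U-\pi_n(\lambda_0U_h+\lambda_1U_{2h}+\lambda_2U_{4h})\|^2\big)^{1/2}\lesssim h^{2k+d/2-\varepsilon}.
\]
\end{corollary}

\begin{proof}
Each Fourier--Legendre coefficient is a smooth output. Here we subtract a multiple of $I$ from the weight $\psi$, which has no effect on fields with zero mean trace. The constant in the mean square bound of Corollary~\ref{rich} is at most proportional to a fixed $C^l$ norm of $(\tilde\sigma,z)$, and the threshold on $h$ does not depend on $J$. By elliptic regularity these norms grow polynomially in $n$. So the projected error is $O(n^ah^{2k+d/2})$ for a fixed $a>0$. Since $U$ is smooth, $\|U-\pi_nU\|$ decays faster than any power of $n$. Take $\varepsilon'=\varepsilon/a$.
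\end{proof}

Finally we consider recovery-based estimators of the kind used in \cite{CL}. Let $R_h:\Sigma_h\to L^2$ be linear and locally $L^2$-bounded, and let it reproduce polynomials of degree $k-1$. Suppose that on each simplex it is computed from a neighborhood of size $O(h)$, by a measurable rule that commutes with translations and dilations.

\begin{theorem}
The quantities $h^{-k}\|\sigma-\sigma_h\|$ and $h^{-k}\|R_h\sigma_h-\sigma_h\|$ converge almost surely to deterministic limits. If the first limit is positive, the effectivity index converges almost surely to a constant.
\end{theorem}

\begin{proof}
Take all correctors with datum $\zeta$. Lemmas~\ref{dual} and~\ref{approx} and \eqref{dev} give $\|e-e^m\|\lesssim h^k/m$ and $\|e\|\lesssim h^k$. A cutoff in a boundary layer of width $h$ gives
\[
\Big|\int_\Omega\Tr e\Big|\lesssim h^{-1/2}\|e\|_{-1}+h^{1/2}\|e\|\lesssim h^{k+1/2}.
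\]
By Theorem~\ref{close}, the field $\sigma^m=\Pi_h\sigma-\curl\phi^m$ therefore satisfies $\|\sigma_h-\sigma^m\|\lesssim h^k(m^{-1}+h^{1/2})$.

Fix $m$, and insert the $\chi_j$ into $\|\sigma-\sigma^m\|^2$ and $\|R_h\sigma^m-\sigma^m\|^2$. Both become sums of local quadratic forms in $\sigma$ of size $O(h^{2k}H^d)$ that are unchanged by adding a polynomial of degree $k-1$. Step 4 of Theorem~\ref{local} and Steps 1 and 2 of Theorem~\ref{random} apply to this single level. After division by $h^{2k}$, the means converge and the variances are $O(H^d)$. Since $h$ is dyadic, the Borel--Cantelli lemma gives almost sure convergence. Now let $m\to\infty$.
\end{proof}

\section{An example}\label{s6}

We show that $s>0$ occurs for every $k$ and $d$, and that mesh regularity alone does not give \eqref{main}. Consider Stokes flow in the channel, with $\mathbf e_1$ the first unit vector and
\[
u=\frac{x_d^{k+2}}{(k+1)(k+2)}\,\mathbf e_1,\qquad p=0,\qquad z=x_d^k\,\mathbf e_1,\qquad\tilde\sigma=\nabla z .
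\]
For $k=1$, the output $J$ is the shear force on the upper wall. Here $\eta=0$, $\dv\tilde\sigma\in V_h$ and $\dv\sigma=z$. So \eqref{exact} becomes
\[
J(U-U_h)=\|(1-P_h)x_d^k\|^2 .
\]

Fix a simplex $K$ of the Kuhn triangulation of the unit cube and a facet $F$ of $K$. Let $q$ be the error of the $L^2(K)$ projection of $x_d^k$ onto $\mathcal P_{k-1}$. The mean of $q$ over the cone with base $F$ and apex $a$ is a polynomial in $a$, whose leading term is a positive multiple of $a_d^k$. So it is nonzero at some interior point $a$ of $K$. Splitting $K$ at this point lowers the squared projection error on the cube from $c_1$ to $c_1-c_2$, with $c_2>0$.

Perform this split independently with probability $1/2$ in each cube of the Kuhn grid of size $h$. This is a local random generator, and
\[
J(U-U_h)=c_1h^{2k}-c_2h^{2k+d}\,\mathrm{Bin}(h^{-d},\tfrac12).
\]
Hence $s=c_2/2>0$, and the order $2k+d/2$ in Corollary~\ref{rich} is sharp.

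Now split no cube on even levels and every cube on odd levels. These grids satisfy the same shape bounds, but $h^{-2k}J(U-U_h)$ alternates between $c_1$ and $c_1-c_2$. Then $|J(U)-\widehat J_h|=\frac12c_2|\Lambda(-4^k)|\,h^{2k}$, and extrapolation gains no order.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{osc}]
Put $a=h^k|v|_{k,B}|\gamma|_{0,B}$. Then $|\eta|\lesssim a$ on the simplices that meet $4B$. We claim that for $\theta\in W^{1,1}(\Omega)$ vanishing outside $4B$,
\begin{equation}\tag{A.1}\label{weak}
|(\eta,\theta)|\lesssim ha\big(\|\nabla\theta\|_{L^1}+H^{-1}\|\theta\|_{L^1}\big).
\end{equation}
Replacing $\theta$ by its elementwise mean $\bar\theta$ costs $O(ha\|\nabla\theta\|_{L^1})$. It remains to bound $\sum_K\bar\theta_K:\int_K\eta$.

For the third form of $\eta$, we have $\int_K\eta=0$. For the second form we may subtract the mean of $\gamma$ on $K$, which gives $|\int_K\eta|\lesssim|K|ha/H$. This proves \eqref{weak} in both cases.

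For the first form, $\int_F\eta n=0$ on every face. With $x_K,x_F$ the barycenters, integration by parts gives
\[
\int_K\eta=\sum_{F\subset\partial K}\int_F(\eta n_K)\otimes(x-x_F)-\int_K\dv\eta\otimes(x-x_K).
\]
Since $\dv\eta=(1-P_h)\dv v=O(a/H)$, the last term is $O(|K|ha/H)$. Each face integral is $O(ah^d)$, and it changes sign when seen from the neighboring simplex. On an interior face, $|[\![\bar\theta]\!]|\lesssim h^{1-d}\|\nabla\theta\|_{L^1}$, with the norm taken over the two adjacent simplices. On a boundary face, $|\bar\theta_K|\lesssim h^{1-d}(\|\theta\|_{L^1(F)}+\|\nabla\theta\|_{L^1(K)})$. Summing, and using the trace inequality in $W^{1,1}(\Omega)$, proves \eqref{weak}. The same argument on all of $\Omega$ with $H=1$ gives $[\eta]\lesssim h^k$.

Take a cutoff $\chi$ that equals $1$ on $B$, is supported in $4B$, and has $|\nabla\chi|\lesssim H^{-1}$. For small $H_0$, the set $\Omega\cap4B$ is convex, and $\Omega_B=\Omega\cap(4B\setminus2B)$ has measure $\gtrsim H^d$. Define
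\[
\eta^B=\chi\eta-c_B\mathbf 1_{\Omega_B},\qquad c_B=|\Omega_B|^{-1}\int_\Omega\chi\eta .
\]
By \eqref{weak}, $|c_B|\lesssim ha/H$. Hence $\|\eta^B\|\lesssim aH^{d/2}$. Since $\eta^B$ has integral zero, we may subtract from any $\theta\in H^1$ its mean $\theta_B$ over $\Omega\cap4B$. Then \eqref{weak} and the Poincar\'e inequality on that convex set give
\[
|(\eta^B,\theta)|\lesssim ha\int_{\Omega\cap4B}\big(|\nabla\theta|+H^{-1}|\theta-\theta_B|\big)\lesssim haH^{d/2}\|\nabla\theta\| .\qedhere
\]
\end{proof}

\end{document}
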